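\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\mathbf A}
\newcommand{\R}{\mathcal R_C}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Cinf}{\mathcal C_{l_\infty}}
\newcommand{\Cone}{\mathcal C_{l_1}}

\begin{document}

\title{Optimal dimension-free bounds on the robustness of coherence of quantum measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how accurately the robustness of coherence of a quantum measurement can be read off from its matrix elements. The lower and upper bounds of Baek \emph{et al.} differ by a factor of up to $d(d-1)/2$ in dimension $d$. We introduce a coherence monotone, given by a single eigenvalue, that determines the robustness within a factor $r$ in every dimension. Here $r\le d-1$ bounds the ranks of the components of the measurement after incoherent noise is removed. For $r=1$ this is an exact formula, which covers all measurements in an orthonormal basis. We prove that no estimate based on the absolute values of the matrix elements achieves a smaller factor. For the associated advantage in state discrimination the factor is at most $\sqrt r$, and its exact worst-case value is the maximal projection constant of $r$-dimensional complex normed spaces. Finally, by using the phases of the matrix elements, we construct a sequence of spectral bounds that determines this advantage within a factor $r^{1/T}$ after $T$ steps.
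\end{abstract}

\section{Introduction}

Resource theories give a quantitative meaning to the features that separate quantum devices from classical ones. For coherence, such a theory was first built for states \cite{Baumgratz,Streltsov} and later for operations \cite{Theurer}. Detectors need their own treatment, since a superposition has no observable effect unless the measurement responds to it. A central quantifier for detectors is the robustness $\R$. The number $1+\R$ is the largest factor by which a measurement outperforms all incoherent measurements in state discrimination \cite{Oszmaniec,Takagi,Uola}. Oszmaniec and Biswas expressed $\R$ as a semidefinite program and found its maximal value in each dimension \cite{Oszmaniec}.

Baek, Sohbi, Lee, Kim and Nha \cite{Baek} estimated the robustness without solving this program. For a measurement $\A=\{A_a\}$ in dimension $d$, their main theorem reads
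\begin{equation}\label{old}
\Cinf(\A)\le\R(\A)\le\tfrac12\Cone(\A),
\end{equation}
where $\Cinf$ and $\Cone$ are the maximum and the sum, over $i\ne j$, of $\sum_a|\langle i|A_a|j\rangle|$. The two sides agree for a qubit but separate quickly as $d$ grows. For the Fourier basis they equal $1$ and $d(d-1)/2$, whereas $\R=d-1$. In addition, the upper bound is not a monotone \cite{Baek}. Measurement coherence has since been studied in connection with entanglement \cite{KimLee}, distance-based quantifiers \cite{Tendick}, sharpness \cite{BaekJoNha} and work extraction \cite{Mahanti}, where $\Cinf$ and $\R$ bound a thermodynamic advantage from the two sides. We know of no improvement of \eqref{old}. The closest result for states is due to Piani \emph{et al.} \cite{Piani}: the $l_1$ norm of coherence determines the robustness within a factor $d-1$, and exactly for pure states.

Here we show that the accuracy of such estimates is governed by the rank of the measurement operators. We introduce eigenvalue-based monotones and prove dimension-free bounds that strengthen both sides of \eqref{old} (Theorem~\ref{main}). The key step is an inequality for positive contractions, which also replaces the factor $d-1$ of Ref.~\cite{Piani} by the rank of the state. We then find the exact constant for the discrimination advantage (Theorem~\ref{adv}) and show that absolute values of matrix elements allow no smaller factor than ours for $\R$ (Theorem~\ref{opt}). Taking phases into account, we obtain bounds of arbitrary accuracy for every measurement (Theorem~\ref{seq}). Lastly, we describe which probe statistics the bounds require.

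\section{Preliminaries}

Fix an incoherent basis $\{|i\rangle\}_{i=0}^{d-1}$ with $d\ge2$. We write $X^{ij}=\langle i|X|j\rangle$ and denote by $\Phi(X)$ the diagonal part of $X$. The symbol $|X|$ stands for the \emph{entrywise} absolute value and $\|X\|$ for the operator norm. Inequalities between Hermitian matrices refer to the positive semidefinite order unless they are called entrywise.

\subsection{Incoherent measurements and operations}

Let $\mathcal M(d,n)$ be the set of positive-operator-valued measures (POVMs) $\A=\{A_a\}_{a=0}^{n-1}$, so that $A_a\ge0$ and $\sum_aA_a=I$. A POVM is incoherent when all of its components are diagonal. A strictly incoherent operation (SIO) \cite{Winter,Yadin} has Kraus operators
\begin{equation}\label{sio}
K_\mu=\sum_ic_{\mu,i}|f_\mu(i)\rangle\langle i|,\qquad\sum_\mu|c_{\mu,i}|^2=1,
\end{equation}
with permutations $f_\mu$. Reference~\cite{Baek} requires four properties of a coherence monotone $\mathcal C$.
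\begin{itemize}
\item[($\mathcal C$1)] $\mathcal C$ is nonnegative and vanishes exactly on incoherent POVMs.
\item[($\mathcal C$2)] $\mathcal C(\{\sum_\mu K_\mu^\dagger A_aK_\mu\}_a)\le\mathcal C(\A)$ for every SIO.
\item[($\mathcal C$3)] $\mathcal C(\A')\le\mathcal C(\A)$ for every SIO, where $\A'=\{K_\mu^\dagger A_aK_\mu\}_{a,\mu}$.
\item[($\mathcal C$4)] $\mathcal C$ is convex on $\mathcal M(d,n)$.
\end{itemize}

\subsection{Robustness and effective rank}

The robustness $\R(\A)$ is the least $s\ge0$ such that $(\A+s\mathbf M)/(1+s)$ is incoherent for some POVM $\mathbf M$. A value $s$ is feasible exactly when there are diagonal matrices $D_a\ge A_a$ with $\sum_aD_a=(1+s)I$. Since any $D_a$ may be enlarged,
\begin{equation}\label{primalD}
1+\R(\A)=\min\Big\{\Big\|\sum_aD_a\Big\|\;:\;D_a\text{ diagonal},\ D_a\ge A_a\Big\}.
\end{equation}
With $H_a=A_a-\Phi(A_a)$ and $D_a=\Phi(A_a)+Y_a$, this becomes
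\begin{equation}\label{primalY}
\R(\A)=\min\Big\{\Big\|\sum_aY_a\Big\|\;:\;Y_a\text{ diagonal},\ Y_a\ge H_a\Big\}.
\end{equation}
Thus $\R$ depends only on the nonzero off-diagonal parts $H_a$. The right-hand side of \eqref{primalY} is positively homogeneous and subadditive in $(H_a)_a$.

\begin{definition}
A POVM $\A$ has effective rank at most $r$, where $r\ge1$, if each component can be written as $A_a=B_a+N_a$ with $B_a\ge0$ of rank at most $r$ and $N_a\ge0$ diagonal.
\end{definition}

One may always take $r=\max_a\operatorname{rank}A_a$. One may also always take $r=d-1$, by choosing $N_a=\lambda_{\min}(A_a)I$. Mixing with an incoherent POVM, white noise included, preserves the property. Our results hold for any admissible $r$, so the smallest one need not be known.

Given such a decomposition, we denote by $\hat\A$ the POVM whose components are the $B_a$ and the $d$ operators $(\sum_aN_a^{ii})|i\rangle\langle i|$. All of them have rank at most $r$, and $\R(\hat\A)=\R(\A)$ by \eqref{primalY}.

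\section{Spectral quantification of coherence in quantum measurements}

\subsection{Eigenvalue-based coherence monotones of measurement}

Both bounds in \eqref{old} are entrywise norms of $\Omega-I$, where $\Omega=\sum_a|A_a|$ is the matrix introduced in Ref.~\cite{Baek}. We use the spectrum of this matrix and of a one-parameter family containing it.

\begin{definition}
Let $\gamma_a^{ij}=A_a^{ij}/\sqrt{A_a^{ii}A_a^{jj}}$. For $s\ge0$, the spectral coherence of order $s$ is
\begin{equation}\label{defS}
\Sp_s(\A)=\lambda_{\max}(\Omega_s)-1,\qquad
\Omega_s^{ij}=\sum_a\sqrt{A_a^{ii}A_a^{jj}}\;|\gamma_a^{ij}|^s .
\end{equation}
Terms with $A_a^{ii}A_a^{jj}=0$ are omitted, and $0^0=1$.
\end{definition}

Each $\Omega_s$ has unit diagonal, and $\Sp_0\ge\Sp_1\ge\Sp_2$ because $|\gamma_a^{ij}|\le1$. The most important member is
\[
\Sp_1(\A)=\lambda_{\max}\Big(\sum_a|A_a|\Big)-1,
\]
which depends only on the off-diagonal elements. In particular, $\Sp_1(\hat\A)=\Sp_1(\A)$.

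For every $s\ge1$, the function $\Sp_s$ satisfies ($\mathcal C$1)--($\mathcal C$4), and $1+\Sp_s$ is multiplicative under tensor products. Moreover, the largest value of $\Cone(\A')$ that an SIO can produce from $\A$ is $d\,\Sp_1(\A)$. In this sense $\Sp_1$ repairs the failure of monotonicity of $\Cone$. These facts are proved in Appendix~\ref{appA}.

\subsection{Robustness and dimension-free bounds}

Our main result is the following.

\begin{theorem}\label{main}
Every $\A\in\mathcal M(d,n)$ of effective rank at most $r$ satisfies
\begin{equation}\label{new}
\max\Big\{\Cinf,\;\Sp_2,\;\frac{\Sp_1}{r}\Big\}\le\R\le\Sp_1\le\min\Big\{(d-1)\Cinf,\;\frac12\Cone\Big\}.
\end{equation}
\end{theorem}

See Appendix~\ref{appB} for the proof. The interval for $\R$ in \eqref{new} always lies inside the one in \eqref{old}. The ratio of its endpoints is at most $r$, whatever the dimension and the number of outcomes. With no assumption on $\A$ it is at most $d-1$, compared with $d(d-1)/2$ for \eqref{old}. For $r=1$ the interval is a point.

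\begin{corollary}\label{exact}
If $\A$ has effective rank one, then $\R(\A)=\Sp_1(\A)$. If every $A_a$ has rank at most one, then
\begin{equation}\label{rankone}
\R(\A)=\|Q\|^2-1,\qquad Q_{ai}=\sqrt{\langle i|A_a|i\rangle}.
\end{equation}
\end{corollary}

The second claim holds because $\Omega_1=Q^TQ$ for rank-one components. Every qubit POVM has effective rank one, so the qubit identity of Ref.~\cite{Baek} is a special case. The corollary also covers all rank-one POVMs in all dimensions, with arbitrary incoherent noise mixed in. It is the counterpart for measurements of the pure-state formula in Ref.~\cite{Piani}. For a measurement in the basis given by a unitary $U$, it gives $1+\R=\||U|\|^2$. The norm $\||U|\|$ is the interference producing capacity of Stahlke \cite{Stahlke}.

When the coherence is large, the factor $r$ can be reduced further. Define
\begin{equation}\label{proj}
\lambda_r=\sup\sum_{i,j}t_it_j|P^{ij}|,
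\end{equation}
where the supremum is over all $N\ge r$, all unit vectors $t\in\mathbb R_+^N$ and all orthogonal projections $P$ of rank $r$ on $\mathbb C^N$. By a formula of Chalmers and Lewicki \cite{CL} (see Theorem~1.1 of Ref.~\cite{DL}), $\lambda_r$ is the maximal absolute projection constant of $r$-dimensional complex normed spaces. It is known that
\begin{equation}\label{KT}
\lambda_r\le\delta_r:=\frac{1+(r-1)\sqrt{r+1}}{r}\le\sqrt r,
\end{equation}
and that $\lambda_r=\delta_r$ whenever a symmetric informationally complete POVM (SIC-POVM) exists on $\mathbb C^r$. This was stated by K\"onig and Tomczak-Jaegermann \cite{KTJ} and proved by Der\c{e}gowska and Lewandowska \cite{DL}, building on Ref.~\cite{BC}. For example, $\lambda_2=(1+\sqrt3)/2$ and $\lambda_3=5/3$.

\begin{theorem}\label{adv}
Every POVM of effective rank at most $r$ satisfies
\begin{gather}
\Sp_1\le\sqrt{\R\,(r\R+r-1)},\label{trade}\\
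\frac{1+\Sp_1}{\lambda_r}\le1+\R\le1+\Sp_1.\label{advb}
\end{gather}
For every $r$, the constant $\lambda_r$ is the smallest for which \eqref{advb} holds for all $d$ and $n$. Furthermore, every POVM in dimension $d$ satisfies
\begin{equation}\label{dimb}
1+\Sp_2\le1+\R\le1+\Sp_1\le\frac{1+\sqrt d}{2}\,(1+\Sp_2).
\end{equation}
\end{theorem}

One might hope for a more accurate function of the numbers $|A_a^{ij}|$. The next result rules this out. Recall that an equiangular tight frame of $N>r$ unit vectors in $\mathbb C^r$ has a Gram matrix $\Gamma$ such that $(r/N)\Gamma$ is a projection of rank $r$ and $|\Gamma^{ij}|^2=(N-r)/[r(N-1)]$ for $i\ne j$.

\begin{theorem}\label{opt}
Suppose that an equiangular tight frame of $N>r$ vectors exists in $\mathbb C^r$, and let $d\ge N$. Then there are $\A,\mathbf B\in\mathcal M(d,N)$ of effective rank at most $r$ such that $|A_a|=|B_a|$ for all $a$ and
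\begin{equation}\label{pair}
\R(\A)=\frac Nr-1,\qquad\R(\mathbf B)=\Sp_1(\A)=\sqrt{\frac{(N-1)(N-r)}{r}}.
\end{equation}
In particular, $\A$ attains equality in \eqref{trade}.
\end{theorem}

Theorems~\ref{adv} and \ref{opt} are proved in Appendix~\ref{appC}. The regular simplex is such a frame with $N=r+1$, for every $r$. It gives $\R(\A)=1/r$ and $\R(\mathbf B)=1$. Now consider any lower and upper bounds on $\R$ that depend only on the absolute values of the matrix elements and are valid for effective rank at most $r$. They take the same values on $\A$ and $\mathbf B$, so they differ there by a factor of at least $r$. The factor in Theorem~\ref{main} is therefore optimal for every $1\le r\le d-1$. In the same way, a SIC-POVM ($N=r^2$) shows that no such bounds determine $1+\R$ within a factor smaller than $\delta_r$.

\subsection{Phase-sensitive bounds of arbitrary accuracy}

To pass this limit, we extend formula \eqref{rankone} to higher rank in a way that involves the phases. Replace $\A$ by $\hat\A$ and discard zero components. Write $A_a=V_a^\dagger V_a$, where $V_a$ is an $r_a\times d$ matrix of rank $r_a\le r$ with columns $v_{ai}$, and let $E_a=\{i:v_{ai}\ne0\}$. We assume that the bipartite graph joining each outcome $a$ to the indices in $E_a$ is connected. Otherwise the POVM is a direct sum, each summand is treated separately, and by \eqref{primalD} the robustness is the largest robustness of a summand.

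For a conditional probability distribution $\pi(a|i)$ that is positive whenever $i\in E_a$, define the positive definite $r_a\times r_a$ matrices
\begin{equation}\label{G}
G_a(\pi)=\sum_{i\in E_a}\frac{v_{ai}v_{ai}^\dagger}{\pi(a|i)}.
\end{equation}

\begin{definition}
Set $L_a^{(0)}=0$. At step $t=1,2,\dots$, form
\begin{equation}\label{M}
\sigma_a=\frac{\exp L_a^{(t-1)}}{\Tr\exp L_a^{(t-1)}},\qquad
M_{ai}=\sqrt{v_{ai}^\dagger\sigma_av_{ai}},\qquad F_t=\|M\|^2 .
\end{equation}
Let $u$ and $x$ be the positive unit vectors with $Mx=\sqrt{F_t}\,u$ and $M^Tu=\sqrt{F_t}\,x$, and put
\begin{equation}\label{update}
\pi_t(a|i)=\frac{u_aM_{ai}}{\sqrt{F_t}\,x_i},\qquad L_a^{(t)}=L_a^{(t-1)}+\ln G_a(\pi_t).
\end{equation}
\end{definition}

Since $\sigma_a$ is positive definite, $M_{ai}>0$ exactly when $i\in E_a$. The vectors $u$ and $x$ therefore exist by connectedness and the Perron--Frobenius theorem. The relation $M^Tu=\sqrt{F_t}\,x$ gives $\sum_a\pi_t(a|i)=1$.

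\begin{theorem}\label{seq}
For every $T\ge1$,
\begin{equation}\label{seqb}
\max_{t\le T}F_t\le1+\R(\A)\le(r\,F_1F_2\cdots F_T)^{1/T}\le r^{1/T}\max_{t\le T}F_t .
\end{equation}
In particular, $1+\R(\A)=\lim_{T\to\infty}(F_1F_2\cdots F_T)^{1/T}$.
\end{theorem}

The proof, in Appendix~\ref{appD}, also produces an incoherent POVM that certifies the upper bound. A factor $1+\epsilon$ is reached once $T\ge\ln r/\ln(1+\epsilon)$, independently of $d$ and $n$. For $r=1$ the first step is \eqref{rankone}.

The recursion is a first-order method with no step size to tune. It follows the pattern of Cover's multiplicative algorithm \cite{Cover} and its matrix versions by Lin, Cheng and Li \cite{LCL} and Zhao \cite{Zhao}, from which we borrow the Golden--Thompson argument. The additional ingredient here is the Perron vector step. It couples the outcomes and leaves only the rank in the error bound.

\section{Assessing the bounds from probe statistics}

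The $d^2$ probe states proposed in Ref.~\cite{Baek} suffice for all of these bounds. Let $p(a|k)$, $p_+(a|kl)$ and $p_\times(a|kl)$ be the outcome probabilities for $|k\rangle$, $(|k\rangle+|l\rangle)/\sqrt2$ and $(|k\rangle+\mathrm i|l\rangle)/\sqrt2$. With $m=[p(a|k)+p(a|l)]/2$,
\[
A_a^{kl}=[p_+(a|kl)-m]-\mathrm i\,[p_\times(a|kl)-m].
\]

Fewer probes are needed if the components are known to have ordinary rank at most $r$. The matrix $Q_{ak}=\sqrt{p(a|k)}$ requires only the $d$ incoherent probes, and $\Omega_0=Q^TQ$. Theorem~\ref{main} and inequality \eqref{CS} below give
\[
\|Q\|^2/r\le1+\R\le\|Q\|^2 .
\]
The upper bound holds for every POVM. The lower bound does need the rank assumption, since the incoherent POVM $\{\Phi(A_a)\}$ produces the same data.

A real detector has low effective rank only approximately, but the estimate by $\Sp_1$ is stable. For $\A,\mathbf B\in\mathcal M(d,n)$, let $\eta$ be the largest eigenvalue of the off-diagonal part of $\sum_a|A_a-B_a|$. We show in Appendix~\ref{appB} that
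\begin{equation}\label{stab}
|\Sp_1(\A)-\Sp_1(\mathbf B)|\le\eta,\qquad|\R(\A)-\R(\mathbf B)|\le\eta .
\end{equation}
If $\mathbf B$ has effective rank at most $r$, then $\A$, whatever its rank, obeys
\[
\frac{\Sp_1(\A)-\eta}{r}-\eta\le\R(\A)\le\Sp_1(\A).
\]
For an imperfect realization of a rank-one measurement, $\Sp_1$ thus gives the robustness to within $2\eta$.

\section{Conclusion}

We have shown that the largest eigenvalue of $\sum_a|A_a|$ defines a coherence monotone that controls the robustness independently of the dimension. It equals the robustness at effective rank one. At effective rank $r$ it is accurate within a factor $r$, which is the best possible for an estimate from absolute values. For the discrimination advantage its worst-case factor is exactly the projection constant $\lambda_r\le\sqrt r$. With phases included, $T$ spectral steps reduce the factor to $r^{1/T}$ for an arbitrary measurement.

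Two questions remain. Inequality \eqref{trade} is attained at the points given by equiangular tight frames, but we have not found the exact boundary between those points. We also do not know whether some closed expression involving phases estimates the robustness of all measurements within a universal constant.

\appendix

\section{Proofs of conditions for $\Sp_s$}\label{appA}

Let $s\ge1$. For $X\ge0$, let $w(X)$ be the matrix with entries $|X^{ij}|^s(X^{ii}X^{jj})^{(1-s)/2}$, read as zero when $X^{ii}X^{jj}=0$. Then $\Omega_s=\sum_aw(A_a)$.

The function $(z,m)\mapsto|z|^sm^{1-s}$ is the perspective of a convex function, so it is positively homogeneous and subadditive. It is nonincreasing in $m$, and $\sqrt{X^{ii}X^{jj}}$ is superadditive in $X$. Therefore
\begin{equation}\label{subadd}
w(X+X')\le w(X)+w(X')\quad\text{entrywise}.
\end{equation}
We also use that the largest eigenvalue of a symmetric matrix with nonnegative entries has a nonnegative eigenvector and is nondecreasing in the entries.

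\medskip\noindent\emph{Proof of ($\mathcal C$1).} Testing $\Omega_s$ on $(|i\rangle+|j\rangle)/\sqrt2$ gives $\Sp_s\ge\Omega_s^{ij}\ge0$ for $i\ne j$. Hence $\Sp_s=0$ exactly when $\Omega_s=I$, that is, when every $A_a$ is diagonal. \qed

\medskip\noindent\emph{Proof of ($\mathcal C$3).} The form \eqref{sio} gives $w(K_\mu^\dagger XK_\mu)=|K_\mu|^Tw(X)|K_\mu|$ and $\sum_\mu|K_\mu|^T|K_\mu|=I$. Thus
\[
\Omega_s(\A')=\sum_\mu|K_\mu|^T\,\Omega_s(\A)\,|K_\mu|\le(1+\Sp_s(\A))I,
\]
which is the claim. \qed

\medskip\noindent\emph{Proof of ($\mathcal C$2) and ($\mathcal C$4).} By \eqref{subadd}, merging outcomes cannot increase any entry of $\Omega_s$. So ($\mathcal C$2) follows from ($\mathcal C$3). Likewise $\Omega_s(\sum_kq_k\A_k)\le\sum_kq_k\Omega_s(\A_k)$ entrywise, and convexity of $\lambda_{\max}$ gives ($\mathcal C$4). \qed

\medskip
Multiplicativity follows from $\Omega_s(\A\otimes\mathbf B)=\Omega_s(\A)\otimes\Omega_s(\mathbf B)$. For the relation to $\Cone$, testing $\Omega_1(\A')-I$ on the uniform vector gives $\Cone(\A')\le d\,\Sp_1(\A')\le d\,\Sp_1(\A)$. Equality holds for $K_\mu=\sum_ix_{i+\mu}|i+\mu\rangle\langle i|$, $\mu=0,\dots,d-1$, where indices are taken modulo $d$ and $x$ is a nonnegative unit top eigenvector of $\Omega_1(\A)$. Indeed, each $\mu$ then contributes $x^T(\Omega_1-I)x=\Sp_1(\A)$.

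\section{Proof of Theorem \ref{main}}\label{appB}

The dimension-free lower bound rests on the following inequality.

\begin{lemma}\label{key}
Let $0\le X\le D$, where $X$ has rank at most $r$ and $D$ is diagonal. For every $x\in\mathbb R_+^d$,
\begin{equation}\label{keyineq}
\sum_{i\ne j}x_ix_j|X^{ij}|\le r\sum_jx_j^2\,(D^{jj}-X^{jj}).
\end{equation}
\end{lemma}

\begin{proof}
If $D^{jj}=0$, then row and column $j$ of $X$ vanish, so we may assume that $D$ is invertible. The matrix $B=D^{-1/2}XD^{-1/2}$ satisfies $0\le B\le I$ and $\Tr B\le r$. Put $b_j=B^{jj}$ and $t_j=x_j\sqrt{D^{jj}}$. We must show that
\[
\sum_{i\ne j}t_it_j|B^{ij}|\le r\sum_jt_j^2(1-b_j).
\]
For $i\ne j$ define
\[
e_{ij}=b_i(1-b_j)+|B^{ij}|^2\ge0 .
\]
(This is the probability that mode $i$ is occupied and mode $j$ is empty in the free-fermion state with one-body matrix $B$. The proof does not use this interpretation.) Expanding both sides verifies the identity
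\[
e_{ij}e_{ji}-|B^{ij}|^2=\big(b_ib_j-|B^{ij}|^2\big)\big((1-b_i)(1-b_j)-|B^{ij}|^2\big).
\]
The two factors on the right are principal minors of $B$ and $I-B$, so they are nonnegative. Consequently
\begin{equation}\label{amgm}
t_it_j|B^{ij}|\le t_it_j\sqrt{e_{ij}e_{ji}}\le\tfrac12\big(t_j^2e_{ij}+t_i^2e_{ji}\big).
\end{equation}
For fixed $j$, the inequality $B^2\le B$ gives
\[
\sum_{i:\,i\ne j}e_{ij}=(\Tr B-b_j)(1-b_j)+(B^2)^{jj}-b_j^2\le(1-b_j)\Tr B\le r(1-b_j).
\]
Summing \eqref{amgm} over all ordered pairs $i\ne j$ finishes the proof.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.} Let $W=\Omega_1-I$, so that $\Sp_1=\lambda_{\max}(W)$.

\emph{Upper bounds.} Joining the Perron vectors of the irreducible blocks of $W$ gives a strictly positive vector $x$ with $(Wx)_i\le\Sp_1x_i$ for all $i$. Define diagonal matrices $Y_a$ by
\begin{equation}\label{Y}
Y_a^{ii}=\sum_{j:\,j\ne i}|H_a^{ij}|\,\frac{x_j}{x_i}.
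\end{equation}
For $z\in\mathbb C^d$ we have $2|z_i||z_j|\le|z_i|^2x_j/x_i+|z_j|^2x_i/x_j$. Hence
\[
z^\dagger H_az\le\sum_{i\ne j}|H_a^{ij}||z_i||z_j|\le z^\dagger Y_az .
\]
Also $\sum_aY_a^{ii}=(Wx)_i/x_i\le\Sp_1$, so \eqref{primalY} gives $\R\le\Sp_1$. Next, $\Sp_1$ is at most the largest row sum of $W$. Each row sum is at most $(d-1)\Cinf$ and at most $\sum_{i<j}W^{ij}=\Cone/2$.

\emph{The bound $\Sp_1\le r\R$.} Passing to $\hat\A$ changes neither side, so let every $A_a$ have rank at most $r$. Take optimal $D_a$ in \eqref{primalD} and a nonnegative unit top eigenvector $x$ of $W$. Lemma~\ref{key} yields
\[
\Sp_1=\sum_a\sum_{i\ne j}x_ix_j|A_a^{ij}|\le r\sum_jx_j^2\Big(\sum_aD_a^{jj}-1\Big)\le r\R .
\]

\emph{The bound $\Sp_2\le\R$.} Let $\A$ be arbitrary, let $D_a$ be optimal in \eqref{primalD}, and let $x$ be a nonnegative unit top eigenvector of $\Omega_2$. Put $Z_a^{ij}=x_ix_j\gamma_a^{ij}$, with zeros in the rows and columns where $A_a^{ii}=0$. The matrix $Z_a$ is obtained from $A_a$ by multiplying on both sides with a real diagonal matrix, so $Z_a\ge0$. Moreover $Z_a^{ii}\le x_i^2$. Therefore
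\[
1+\Sp_2=\sum_a\Tr[Z_aA_a]\le\sum_a\Tr[Z_aD_a]\le\sum_ix_i^2\sum_aD_a^{ii}\le1+\R .
\]

\emph{The bound $\Cinf\le\R$.} This is due to Ref.~\cite{Baek}, and it also follows from the above. By \eqref{primalD}, compressing all $A_a$ to the span of $|i\rangle$ and $|j\rangle$ cannot increase the robustness. The compressed POVM has effective rank one, so its robustness is $W^{ij}$. \qed

\medskip\noindent\emph{Proof of \eqref{stab}.} The first inequality follows from the entrywise triangle inequality, together with the monotonicity and subadditivity of $\lambda_{\max}$. For the second, note that the construction \eqref{Y} works for any Hermitian matrices with zero diagonal. Applied to the off-diagonal parts of $\pm(A_a-B_a)$, it bounds the right-hand side of \eqref{primalY} by $\eta$. Subadditivity of \eqref{primalY} gives the claim. \qed

\medskip
Lemma~\ref{key} also applies to a state $\rho$, whose robustness of coherence is $C_R(\rho)=\min\{\Tr D-1:D\ge\rho,\ D\text{ diagonal}\}$ \cite{Piani}. Taking $x=(1,\dots,1)$ gives
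\[
\sum_{i\ne j}|\rho^{ij}|\le\operatorname{rank}(\rho)\,C_R(\rho).
\]
If a nonnegative diagonal matrix is first subtracted from both $\rho$ and $D$, the rank is replaced by the effective rank, which is at most $d-1$.

\section{Proofs of Theorems \ref{adv} and \ref{opt}}\label{appC}

\begin{lemma}
Every POVM whose components have rank at most $r$ satisfies
\begin{equation}\label{CS}
\Sp_1^2\le\Sp_0\,\Sp_2,\qquad1+\Sp_0\le r(1+\Sp_2).
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be a nonnegative unit vector. The Cauchy--Schwarz inequality for the sum over $a$ and $i\ne j$ gives
\[
\big(x^T(\Omega_1-I)x\big)^2\le\big(x^T(\Omega_0-I)x\big)\big(x^T(\Omega_2-I)x\big)\le\Sp_0\Sp_2 .
\]
Next, put $q_{ai}=x_i\sqrt{A_a^{ii}}$ and $X_a^{ij}=\sqrt{q_{ai}q_{aj}}\,\gamma_a^{ij}$, with zero rows and columns where $A_a^{ii}=0$. The matrix $X_a$ is positive semidefinite of rank at most $r$, so $(\Tr X_a)^2\le r\Tr X_a^2$. Summing over $a$ gives $x^T\Omega_0x\le r\,x^T\Omega_2x$. Maximizing over $x$ proves both claims.
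\end{proof}

\noindent\emph{Proof of Theorem \ref{adv}.} We begin with \eqref{dimb}. The entries of $\Omega_0$ are at most one by the Cauchy--Schwarz inequality, so $\Sp_0\le d-1$. The first inequality of \eqref{CS} holds for all POVMs and gives $\Sp_2\ge\Sp_1^2/(d-1)$. On $c\ge0$, the function $(1+c)/(1+c^2/(d-1))$ has its maximum $(1+\sqrt d)/2$ at $c=\sqrt d-1$. Together with Theorem~\ref{main}, this proves \eqref{dimb}.

For \eqref{trade} and \eqref{advb} we pass to $\hat\A$. Inequality \eqref{trade} follows from \eqref{CS} and $\Sp_2\le\R$.

For \eqref{advb}, note that projections of rank less than $r$ also obey the bound \eqref{proj}, since one can append an identity block on which $t$ vanishes. Take optimal $D_a$ in \eqref{primalD}. On the support of $D_a$, the matrix $D_a^{-1/2}A_aD_a^{-1/2}$ lies between $0$ and $I$ and has rank at most $r$. It is therefore a convex combination of orthogonal projections of rank at most $r$. Applying \eqref{proj} with $t_i\propto x_i\sqrt{D_a^{ii}}$ gives
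\[
\sum_{i,j}x_ix_j|A_a^{ij}|\le\lambda_r\sum_ix_i^2D_a^{ii}
\]
for every nonnegative unit vector $x$. Summing over $a$ and maximizing over $x$ yields $1+\Sp_1\le\lambda_r(1+\R)$.

To see that $\lambda_r$ is optimal, take $t$ and $P$ as in \eqref{proj} such that $X=\diag(t)P\diag(t)\ne0$. Let $U_{kl}=\sum_je^{2\pi\mathrm ijl/N}|j+k\rangle\langle j|$ be the $N^2$ Weyl operators on $\mathbb C^N$. They preserve diagonality and satisfy $\sum_{k,l}U_{kl}ZU_{kl}^\dagger=N\Tr[Z]\,I$ for every $Z$. Hence
\[
A_{kl}=\frac{U_{kl}XU_{kl}^\dagger}{N\Tr X}
\]
defines a POVM with components of rank at most $r$. Every row of its matrix $\Omega_1$ has the same sum, so
\[
1+\Sp_1=\frac1{\Tr X}\sum_{i,j}t_it_j|P^{ij}| .
\]
Since $X\le\diag(t)^2$, the matrices $D_{kl}=U_{kl}\diag(t)^2U_{kl}^\dagger/(N\Tr X)$ are feasible in \eqref{primalD}. They give $1+\R\le1/\Tr X$. Thus $(1+\Sp_1)/(1+\R)\ge\sum_{i,j}t_it_j|P^{ij}|$, and the supremum of the right-hand side is $\lambda_r$. \qed

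\medskip\noindent\emph{Proof of Theorem \ref{opt}.} First let $d=N$. Let $\Gamma$ be the Gram matrix of the frame and $c\le1$ the common modulus of its off-diagonal entries. Then $|\Gamma|=(1-c)I+cJ\ge0$, where $J$ is the all-ones matrix. With $U=\sum_je^{2\pi\mathrm ij/N}|j\rangle\langle j|$, define
\[
A_a=\frac1NU^a\,\Gamma\,U^{-a},\qquad B_a=\frac1NU^a\,|\Gamma|\,U^{-a},\qquad a=0,\dots,N-1 .
\]
Both families sum to $\Phi(\Gamma)=I$, and $|A_a|=|B_a|$. The $A_a$ have rank $r$, and $\mathbf B$ has effective rank one. For both POVMs $\Omega_1=|\Gamma|$, so
\[
\Sp_1=(N-1)c=\sqrt{(N-1)(N-r)/r}.
\]
This equals $\R(\mathbf B)$ by Corollary~\ref{exact}.

Since $\Gamma\le(N/r)I$, the choice $D_a=I/r$ gives $\R(\A)\le N/r-1$. The right-hand side of \eqref{trade} is strictly increasing in $\R$ and equals $\Sp_1(\A)$ at $\R=N/r-1$. Hence $\R(\A)=N/r-1$, with equality in \eqref{trade}.

For $d>N$, add the projection onto the extra basis states to $A_0$ and to $B_0$. This changes no off-diagonal element and keeps the effective rank at most $r$. \qed

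\section{Proof of Theorem \ref{seq}}\label{appD}

We use two standard facts \cite{Bhatia}. The logarithm is operator monotone and operator concave, and $\Tr e^{X+Y}\le\Tr[e^Xe^Y]$ for Hermitian $X$ and $Y$ (the Golden--Thompson inequality).

\begin{lemma}\label{Glem}
On conditional distributions with $\pi(a|i)>0$ for $i\in E_a$, the matrices \eqref{G} have the following properties.
\begin{itemize}
\item[(i)] For $\Lambda>0$, $G_a(\pi)\le\Lambda I$ holds if and only if $A_a\le\Lambda\sum_i\pi(a|i)|i\rangle\langle i|$.
\item[(ii)] The map $\pi\mapsto\ln G_a(\pi)$ is convex in the positive semidefinite order.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $A_a$ vanishes outside the indices in $E_a$, so we restrict to them and write $\Pi=\diag\pi(a|\cdot)$. The matrices $G_a=V_a\Pi^{-1}V_a^\dagger$ and $\Pi^{-1/2}V_a^\dagger V_a\Pi^{-1/2}$ have the same nonzero eigenvalues. This proves (i).

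Since $V_a$ has full row rank, the least-norm formula gives, for every $\xi\in\mathbb C^{r_a}$,
\[
\xi^\dagger G_a(\pi)^{-1}\xi=\min\{z^\dagger\Pi z:V_az=\xi\}.
\]
This is a minimum of linear functions of $\pi$, so $G_a(\pi)^{-1}$ is concave in $\pi$. By operator monotonicity and concavity of the logarithm, $\ln[G_a(\pi)^{-1}]=-\ln G_a(\pi)$ is concave as well. This proves (ii).
\end{proof}

\noindent\emph{Proof of Theorem \ref{seq}.} For the lower bound, let $\Lambda=1+\R(\A)$. There is a conditional distribution $\pi^*$ with $A_a\le\Lambda\sum_i\pi^*(a|i)|i\rangle\langle i|$ for all $a$, and necessarily $\pi^*(a|i)>0$ for $i\in E_a$. Take $\sigma_a$, $M$ and $x$ from step $t$. The Cauchy--Schwarz inequality and Lemma~\ref{Glem}(i) give
\[
\Big(\sum_iM_{ai}x_i\Big)^2\le\Tr[\sigma_aG_a(\pi^*)]\sum_i\pi^*(a|i)x_i^2\le\Lambda\sum_i\pi^*(a|i)x_i^2 .
\]
Summing over $a$ yields $F_t\le\Lambda$.

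For the upper bound, the choice \eqref{update} gives the same value for every outcome $a$:
\[
\Tr[\sigma_aG_a(\pi_t)]=\sum_{i\in E_a}\frac{M_{ai}^2}{\pi_t(a|i)}=\frac{\sqrt{F_t}}{u_a}\sum_iM_{ai}x_i=F_t .
\]
By the Golden--Thompson inequality,
\[
\Tr\exp L_a^{(t)}\le\Tr\big[\exp(L_a^{(t-1)})\,G_a(\pi_t)\big]=F_t\,\Tr\exp L_a^{(t-1)} .
\]
As $\Tr\exp L_a^{(0)}=r_a\le r$, induction shows that $L_a^{(T)}\le\ln(rF_1\cdots F_T)\,I$. Let $\bar\pi=\frac1T\sum_{t=1}^T\pi_t$. By Lemma~\ref{Glem}(ii),
\[
\ln G_a(\bar\pi)\le\frac1T\sum_{t=1}^T\ln G_a(\pi_t)=\frac1TL_a^{(T)}\le\frac1T\ln(rF_1\cdots F_T)\,I .
\]
So every eigenvalue of $G_a(\bar\pi)$ is at most $(rF_1\cdots F_T)^{1/T}$. Lemma~\ref{Glem}(i) now gives
\[
A_a\le(rF_1\cdots F_T)^{1/T}\sum_i\bar\pi(a|i)|i\rangle\langle i|\qquad\text{for all }a .
\]
The operators $\sum_i\bar\pi(a|i)|i\rangle\langle i|$ form an incoherent POVM, and \eqref{primalD} gives the upper bound in \eqref{seqb}. Finally, the geometric mean of $F_1,\dots,F_T$ lies between $r^{-1/T}\Lambda$ and $\Lambda$, which proves the limit formula. \qed

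\end{document}
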